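\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\def\d{{\mathrm d}}
\def\e{{\mathrm e}}

\title{Slow collapse in 3+1 dimensions:\\ How large is the vacuum stress?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In $1+1$ dimensional models, the vacuum stress outside a collapsing star grows as the inverse square of the speed at which the star crosses its gravitational radius. We show that in $3+1$ dimensions, with all partial waves and all backscattering kept, it grows as the inverse cube. We derive the near-horizon coefficient in closed form, for any motion of a star that starts from rest close to its gravitational radius. We also obtain a sharp lower bound on the stress outside any shell that stays near that radius and never crosses it.
\end{abstract}

\section{Introduction}

How large does the renormalised stress-energy tensor (RSET) become when a star crosses its gravitational radius slowly? Can the star keep it small by never crossing? The existing calculations fall into three groups:
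\begin{itemize}
\item
\emph{Collapse in $1+1$ dimensions.} Visser, Barcel\'o, Liberati and Sonego~\cite{source,fate} found that in a freely falling frame the RSET scales as $\nu^{-2}$, where $\nu$ is the crossing speed. For an exponential approach it diverges as $x^{-2}$, where $x=r-2M$. Other trajectories are treated in~\cite{PP,BBCG}, and the same truncation is still the usual tool for dynamical problems~\cite{recent}.
\item
\emph{Stationary states in $3+1$ dimensions.} These include the Boulware vacuum~\cite{Candelas}, thermal states in Rindler space~\cite{cone}, and the recent numerical treatment of static shells close to the black hole limit~\cite{static}.
\item
\emph{Null shells in $3+1$ dimensions.} Ori and Zilberman~\cite{OZ} obtained the outgoing flux on the shell in closed form. The relaxation to the Unruh state is studied in~\cite{relax}. A null shell, however, cannot be slow.
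\end{itemize}
We know of no $3+1$ dimensional calculation for slow collapse, and in this article we provide one. The field is a massless, minimally coupled scalar, the geometry is prescribed, and $G=c=\hbar=1$.

Let $U$ and $V$ be Kruskal coordinates outside the star. Let $p(U)$ be the retarded time that the outgoing ray $U$ had while the star was still static, and let
\begin{equation}
S(U)=\frac{p'''}{p'}-\frac32\left(\frac{p''}{p'}\right)^2
\end{equation}
be its Schwarzian derivative. In $1+1$ dimensions the collapse contributes $-S/24\pi$ to $\langle T_{UU}\rangle$~\cite{DFU}. We shall show that in $3+1$ dimensions, near the horizon but well outside the surface,
\begin{equation}
\langle T_{UU}\rangle\simeq\frac{\Theta(U)}{V}\;,\qquad
\Theta(U)=\frac{1}{120\pi^2}\left[\int_{-\infty}^{U}S(U')^2\,\d U'-S'(U)\right].
\label{main}
\end{equation}
The precise statement is equation~(\ref{limit}). It replaces $\nu^{-2}$ by $\nu^{-3}$ and $x^{-2}$ by $x^{-3}$. It contains a positive memory term that has no $1+1$ dimensional counterpart. It also leads to a bound, equation~(\ref{sharp}), which holds however a shell approaches the horizon.

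Two preliminaries are needed: a way of taking limits of the RSET, and a definition of slow collapse.

\section{A uniform Fulling--Sweeny--Wald theorem}
\label{S:FSW}

The theorem of~\cite{FSW} makes the RSET finite on each single spacetime. We need control along a sequence of spacetimes. We get it by keeping track of the constants in the microlocal arguments of~\cite{Radzikowski,SVW}. (For related continuity statements see~\cite{HW}.)

Call a smooth globally hyperbolic spacetime \emph{initially static} if it is static for $t<t_0$, and the static slices are Cauchy surfaces with complete optical metric. The field equation there is $\partial_t^2\phi+A\phi=0$, with $A\geq0$ essentially self-adjoint. Let $|0\rangle$ be the ground state, and consider the vector-valued distribution
\begin{equation}
\Psi_a=\partial_a\hat\phi\,|0\rangle\;.
\end{equation}
Only the gradient enters the RSET, and working with it avoids infrared problems.

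Let $g_j$ and $g$ be initially static, with the same $t$ and $t_0$. Suppose that $g_j\to g$, with all derivatives, on every compact subset of the limit spacetime. Then, with constants independent of $j$ for large $j$:
\begin{itemize}
\item[(i)]
For test functions supported in a fixed compact set, $\|\Psi_j(f)\|\leq c\,\|f\|_{C^m}$ for some $m$.
\item[(ii)]
The two-point function $\langle\Psi_j,\Psi_j\rangle$ converges, as a distribution, to that of $g$.
\item[(iii)]
Let $\xi_0$ be a covector outside the closed positive-frequency cone of $g$. For a suitable cutoff $\chi$ around its base point, $\|\widehat{\chi\Psi_j}(\xi)\|\leq c_n(1+|\xi|)^{-n}$ for all $n$, in a cone around $\xi_0$.
\end{itemize}

To prove (i), start on a static slice. There $\hat\phi(h)|0\rangle$ is the one-particle vector $2^{-1/2}A^{-1/4}\e^{\mathrm{i}t\sqrt A}h$. Smearing a space derivative with $f$ amounts to taking $h=\partial_i^*f$. The quadratic form of $A$ dominates the local $L^2$ norm of the gradient, so $\|A^{-1/2}h\|\leq c\|f\|$. For time and space derivatives respectively we have
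\begin{equation}
\|A^{1/4}f\|^2\leq\|f\|\,\|A^{1/2}f\|\;,\qquad
\|A^{-1/4}h\|^2\leq\|h\|\,\|A^{-1/2}h\|\;,
\label{interp}
\end{equation}
and both are at most $c\|f\|\,\|f\|_{H^1}$. The gradient $\Psi_a$ obeys a wave equation with scalar principal part, whose Cauchy data are these fields and their space derivatives. Solutions of such equations depend continuously on data and coefficients, so (i) holds on every compact set.

For (ii) it suffices, for the same reason, to treat equal times. The mixed correlations are fixed by the commutator. The others are $\frac12\int\omega\,\d\mu_j$ and $\frac12\int\omega^{-1}\d\mu_j$, where $\mu_j$ is the spectral measure of $\sqrt{A_j}$ in the vector $f$ or $h$ respectively. The cosine transform of $\mu_j$ is found by solving the wave equation in a compact region, so it converges pointwise. By L\'evy's continuity theorem, $\mu_j$ converges weakly. The bounds on $\|A_j^{1/2}f\|$ and $\|A_j^{-1/2}h\|$ control $\int\omega^{\pm2}\d\mu_j$, and hence $\int\omega^{\pm1}\d\mu_j$ converges.

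In the static era $\Psi_j$ contains only positive frequencies. Together with~(\ref{interp}), this gives (iii) there for the negative-frequency null covectors. Now recall the propagation estimate~\cite{DH,Vasy}: a solution $u$ of a wave equation with scalar principal part satisfies
\begin{equation}
\|Q_1u\|_{H^s}\leq c\left(\|Q_2u\|_{H^s}+\|\chi u\|_{H^{-n}}\right).
\end{equation}
Here $Q_1$ and $Q_2$ are pseudodifferential operators of order zero. The first is microlocalised near one end of a compact null bicharacteristic, the second is elliptic at the other end, and $\chi=1$ near the geodesic. If $Q_1$ is microlocalised off the null cone, the $Q_2$ term can be omitted. The constant is uniform under small smooth perturbations of the equation~\cite{Vasy}. Every null geodesic reaches the static era. Applying the estimate to the component of $\Psi_j$ along an arbitrary unit vector therefore proves (iii).

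The proof also applies to a single transverse mode of a plane-symmetric metric $C(t,z)(-\d t^2+\d z^2)+\d y_1^2+\d y_2^2$. In that case $A=-\partial_z^2+k^2C$, and $\Psi$ is the gradient of $\hat\phi_k(t,z)\cos(ky_1)|0\rangle$. The norm $\|f\|_{H^1}$ becomes $\|f\|_{H^1}+k\|f\|$, and smearing in $y_1$ absorbs the factor $k$. So (i) and (iii) hold along any sequence $k_j>0$, and (ii) holds when $k_j\to0$.

What we shall use is the following consequence.
\begin{itemize}
\item[(iv)]
Let $\Psi_j$ and $\tilde\Psi_j$ satisfy (i) and (iii), and have the same commutator. Then every derivative of $D_j=\langle\Psi_j,\Psi_j\rangle-\langle\tilde\Psi_j,\tilde\Psi_j\rangle$ is locally bounded, uniformly in $j$. If (ii) also holds for both, then $D_j$ converges locally uniformly with all its derivatives.
\end{itemize}
Indeed, $D_j$ is symmetric. A localised plane wave with covector $\xi$ can thus be placed in either slot of the inner product, where it probes $\widehat{\chi\Psi_j}$ at $\xi$ or at $-\xi$. One of these is covered by (iii). Using (i) in the other slot, the localised Fourier transform of $D_j$ is at most $c_n(1+|\xi|)^{-n}(1+|\xi'|)^m$. The same bound holds with $\xi$ and $\xi'$ exchanged, and the geometric mean of the two decays rapidly in both variables. This gives the bounds, and the Arzel\`a--Ascoli theorem gives the convergence. The two arguments of $D_j$ were estimated separately, so they may be described in two different, $j$-dependent, charts.

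\section{Slow collapse and the choice of vacuum state}

Put $\kappa=1/4M$, and let $\epsilon\ll M$ be a length. Outside the star we use Kruskal coordinates $\bar U=\epsilon U$ and $\bar V=\epsilon V$, normalised so that
\begin{equation}
g_\epsilon=-\epsilon^2\,\frac{2M}{r}\,\e^{1-r/2M}\,\d U\,\d V+r^2\d\Omega^2\;,\qquad
x\,\e^{x/2M}=-\frac{\kappa\epsilon^2}{2}\,UV\;,
\label{Kruskal}
\end{equation}
with $x=r-2M$. Let $\epsilon y$ be normal coordinates on the sphere of radius $2M$. The star will move at proper distances of order $\epsilon$ from the horizon, and we magnify that zone.

A \emph{history} is a smooth metric $\gamma=-C\,\d w\,\d v$, where $w=t-z$ and $v=t+z$, on the domain $\{t<t_0\}\cup\{w<w_{\max}\}$. We require that:
\begin{itemize}
\item
For $t<t_0$, the function $C>0$ depends only on $z$.
\item
There is a timelike curve, the surface, which is at rest for $t<t_0$ and is crossed by every outgoing ray $w<w_{\max}$.
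\item
Outside the surface $\gamma=-\d U\,\d V$, with $V=\e^v$ and $w=p(U)$. Here $p'>0$, and $p=-\ln(-U)$ for $U$ below some $U_0<0$.
\end{itemize}
We write the surface as $V=V_s(U)$, and denote its proper time in $\gamma$ by $\tau$.

A \emph{slow collapse} with this history is a family $g_\epsilon$ of initially static, spherically symmetric stars, given by~(\ref{Kruskal}) outside the surface, such that
\begin{equation}
\epsilon^{-2}g_\epsilon\to\gamma+\d y^2\qquad(\epsilon\to0)
\label{blowup}
\end{equation}
smoothly on compact sets. Every history has such a family. Extend the function $UV$ smoothly into the star, independently of $t$ for $t<t_0$, and replace $-\d U\d V$ by $\gamma$ in~(\ref{Kruskal}). Use this metric on regions that grow sufficiently slowly as $\epsilon\to0$, and close off the static geometry with a regular centre. The deep interior is otherwise arbitrary.

The simplest histories are \emph{shells}. Given any $p$ as above and a constant $\rho_0>0$, set
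\begin{equation}
V_s(U)=\rho_0^2\int_{-\infty}^Up'(U')^2\,\d U'\;,\qquad\hbox{so that}\qquad\d\tau=\rho_0\,\d p\;.
\label{shell}
\end{equation}
If this curve is $w=w_s(v)$, take the flat interior $C=\rho_0^2\,\d w_s/\d v$. It joins the exterior continuously, and we smooth the kink in a thin layer beneath the surface. The smoothing does not change $p$.

The state is the ground state of the initial star, that is, its Boulware vacuum. As in~\cite{source}, this choice does not presuppose that a horizon forms. The observable is the energy density $\varrho$ measured by observers who fall from rest at infinity. To leading order in $\epsilon$, their velocity has Kruskal components $(2/\kappa\epsilon V,\;\kappa\epsilon V/2)$.

\section{The calculation in 3+1 dimensions}

\paragraph{Magnifying the horizon.}
Fix any Hadamard state on the Kruskal manifold as a reference; such states exist~\cite{FNW}. As $\epsilon\to0$, a compact set of values of $(U,V,y)$ shrinks to a point of the bifurcation sphere. The Kruskal components of the reference RSET therefore stay bounded.

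Near that point the reference two-point function is $a/\Gamma+b\ln\Gamma$ plus a smooth remainder, where $\Gamma$ is the squared geodesic distance. Since the metric is analytic, so are $a$, $b$ and $\Gamma$. After rescaling they tend to their Minkowski values uniformly on complex neighbourhoods, and the remainder tends to zero. The singular part is a boundary value from imaginary timelike displacements of one argument. For a displacement of size $\delta$ one has $|\Gamma|\geq c\,\delta^2$, uniformly in $\epsilon$. This gives (i), and (ii) with the Minkowski vacuum as limit. Shifting the contour gives (iii).

By~(\ref{blowup}) the state of the star also satisfies (i)--(iii). The difference of two RSETs is an algebraic expression in the coincidence limit of $D$. So (iv) shows that, outside the surface, every Kruskal component of $\epsilon^4\langle T_{ab}\rangle$ converges. In particular
\begin{equation}
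\lim_{\epsilon\to0}\epsilon^4\langle T_{\bar U\bar U}\rangle={\cal T}(U,V)\;,\qquad
\lim_{\epsilon\to0}\epsilon^6\varrho=\frac{4\,{\cal T}(U,V)}{\kappa^2V^2}\;,
\label{first}
\end{equation}
where ${\cal T}$ is the $UU$ component of the RSET of the metric $\gamma+\d y^2$. The Painlev\'e--Gullstrand component $T_{xx}$ used in~\cite{source} has the same leading term as $\varrho$.

\paragraph{Transverse modes.}
In the limit geometry, a mode of transverse wave number $k$ is a two-dimensional field of mass $k$. It corresponds to angular momentum $\ell\approx2Mk/\epsilon$. Outside the star it obeys
\begin{equation}
4\,\partial_U\partial_V\psi+k^2\psi=0\;.
\label{KG}
\end{equation}
Let $D_k(P_1,P_2)$ be the correlation $\langle\partial_U\hat\phi_k(P_1)\,\partial_U\hat\phi_k(P_2)\rangle$ minus its Minkowski value. Then
\begin{equation}
{\cal T}(P)=\int\frac{\d^2k}{(2\pi)^2}\,D_k(P,P)\;.
\label{sum}
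\end{equation}
The estimate~(\ref{decay}) below makes this integral absolutely convergent, locally uniformly in the two points, so the coincidence limit may be taken inside it.

Fix $U$, choose $V_*>V_s(U)$, and let $\Sigma$ be the spacelike half-line $(U-s,V_*+s)$, $s\geq0$. It lies in a flat, causally convex quadrant, where the commutator is that of Minkowski space. With $X=1+s$, we claim that on $\Sigma\times\Sigma$
\begin{equation}
\left|\partial_{P_1}^\alpha\partial_{P_2}^\beta D_k\right|\leq
\frac{c_{\alpha\beta}}{X_1^{1+|\alpha|}\,X_2^{1+|\beta|}\,(1+kX_1)^2\,(1+kX_2)^2}
\qquad\hbox{for all }k>0\;,
\label{bound}
\end{equation}
where the derivatives are with respect to $U$ and $V$.

It is enough to check this along sequences in which each of $X_1$ and $X_2$ either converges or tends to infinity. Around each point, divide $U$, $V$ and $y$ by the corresponding $X$. The wave number becomes $kX$. If $X$ converges, so do the rescaled metric and point. If $X\to\infty$, the rescaled metric tends to the Rindler metric $C=\e^{2z}$, and the point tends to $(U,V)=(-1,1)$. In either case (i) and (iii) hold, both for the star and for the scale-invariant Minkowski vacuum. By (iv), all rescaled derivatives of $X_1X_2D_k\cos(ky_1)\cos(ky_1')$ are bounded. Taking zero or two derivatives in each of $y_1$ and $y_1'$, at the origin, gives~(\ref{bound}).

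When $k\to0$, statement (iv) also shows that $D_k\to D_0$ locally, with all derivatives. The massless mode is conformally invariant, so $\langle\partial_w\hat\phi\,\partial_w\hat\phi\rangle=-1/[4\pi(w_1-w_2-\mathrm{i}0)^2]$ everywhere. Writing $\partial_i=\partial/\partial U_i$, we get
\begin{equation}
D_0=-\frac1{4\pi}\,\partial_1\partial_2\ln\frac{p(U_1)-p(U_2)}{U_1-U_2}\;.
\label{D0}
\end{equation}

\paragraph{Following the ray.}
We now move out along the ray $U$, to $V=V_*+L$. Let $\psi$ solve~(\ref{KG}), and suppose that on $\Sigma$
\begin{equation}
|\partial^\alpha\psi|\leq X^{-1-|\alpha|}(1+kX)^{-2}\;,\qquad|\alpha|\leq3\;.
\label{class}
\end{equation}
The Riemann function ${\cal R}=J_0\big(k\sqrt{(U-U')(V-V')}\big)$ solves~(\ref{KG}) in the primed variables. Hence the one-form ${\cal R}\,\partial_{U'}\psi\,\d U'+\psi\,\partial_{V'}{\cal R}\,\d V'$ is closed. Integrating it around the triangle bounded by $\Sigma$ and the two rays through $(U,V)$ gives
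\begin{equation}
\psi(U,V)=\int_0^L{\cal R}\,\partial_{U'}\psi\,\d s-\int_0^L\psi\,\partial_{V'}{\cal R}\,\d s+\psi|_{s=L}\;.
\label{Riemann}
\end{equation}
On $\Sigma$ we have $|{\cal R}|\leq1$ and $|\partial_{V'}{\cal R}|\leq k^2s/4$. The three terms are therefore at most $1$, $k/(1+k)$ and $1/(1+L)$ in absolute value. So $\psi(U,V)$ is bounded, uniformly in $k$ and $V$, and this used only $|\alpha|\leq1$.

To gain decay we commute with the boost $B=U\partial_U-V\partial_V$, in the manner of~\cite{Klainerman}. Equation~(\ref{KG}) can be written
\begin{equation}
k^2V\psi=4\,\partial_UB\psi-4\,\partial_U\psi-4\,U\,\partial_U^2\psi\;.
\end{equation}
Each of $\partial_UB\psi$, $\partial_U\psi$ and $\partial_U^2\psi$ solves~(\ref{KG}) and, up to a constant, obeys~(\ref{class}) for $|\alpha|\leq1$. Thus $k^2V\psi(U,V)$ is bounded as well. By~(\ref{bound}) we can apply this to each argument of $D_k$ in turn, and at $P=(U,V)$ we find
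\begin{equation}
|D_k(P,P)|\leq c\,(1+k^2V)^{-2}\;.
\label{decay}
\end{equation}

Now let $V\to\infty$ with $m=k^2V$ fixed. The last two terms of~(\ref{Riemann}) vanish, and ${\cal R}\to J_0(\sqrt{ms})$. Dominated convergence, based on~(\ref{bound}), gives
\begin{equation}
D_k(P,P)\to H(m)=\int_0^\infty\!\!\int_0^\infty J_0(\sqrt{ms_1})\,J_0(\sqrt{ms_2})\,F(s_1,s_2)\,\d s_1\,\d s_2\;,
\end{equation}
where $F(s_1,s_2)=(\partial_1\partial_2D_0)(U-s_1,U-s_2)$. By~(\ref{decay}) we may also take the limit in~(\ref{sum}):
\begin{equation}
\lim_{V\to\infty}V\,{\cal T}=\frac1{4\pi}\int_0^\infty H(m)\,\d m\;.
\label{second}
\end{equation}

\paragraph{Summing the partial waves.}
For $\zeta\in\mathbb R^2$ define $G(\zeta)=\int F(|\zeta+\zeta'|^2,|\zeta'|^2)\,\d^2\zeta'$. This function is continuous and integrable, since $|F|\leq c\,X_1^{-2}X_2^{-2}$. Its Fourier transform is $\hat G(q)=\pi^2H(|q|^2)$, which is integrable by~(\ref{decay}). Fourier inversion gives
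\begin{equation}
\int_0^\infty H\,\d m=\frac1{\pi^3}\int\hat G\,\d^2q=\frac4\pi\,G(0)=4\int_0^\infty F(s,s)\,\d s\;.
\label{Parseval}
\end{equation}
So only the diagonal of $\partial_1\partial_2D_0$ is needed.

Both $D_0$ and $S$ are unchanged by M\"obius transformations of $p$. At a displacement $\delta$ from any given point we may therefore take $p=\delta+a_3\delta^3+a_4\delta^4+a_5\delta^5+\dots$. The coefficient of $\delta_1^2\delta_2^2$ in the logarithm in~(\ref{D0}) is then $a_5-\frac32a_3^2$. At the same point $S=6a_3$ and $S''=120a_5-144a_3^2$. Hence
\begin{equation}
\partial_1\partial_2D_0\big|_{U_1=U_2}=-\frac{4a_5-6a_3^2}{4\pi}=\frac{S^2-S''}{120\pi}\;.
\label{diag}
\end{equation}
For $U<U_0$ we have $S=1/(2U^2)$, so $S'$ vanishes at $-\infty$. Equations~(\ref{first}), (\ref{second}), (\ref{Parseval}) and~(\ref{diag}) now give the main result. \emph{For every slow collapse, and every ray $U$ that leaves the star,}
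\begin{equation}
\boxed{\;\lim_{V\to\infty}\lim_{\epsilon\to0}\;\epsilon^4\,V\langle T_{\bar U\bar U}\rangle
=\lim_{V\to\infty}\lim_{\epsilon\to0}\;\frac{\kappa^2\epsilon^6V^3}{4}\,\varrho=\Theta(U)\;,}
\label{limit}
\end{equation}
\emph{with $\Theta$ given by~(\ref{main}).} Below, the sign $\simeq$ refers to this double limit. Where $\Theta<0$, the null energy condition is violated. For comparison, the $1+1$ dimensional RSET divided by the horizon area has the leading term
\begin{equation}
\varrho_{1+1}=-\frac{S(U)}{6\pi^2\epsilon^4V^2}\;.
\label{Polyakov}
\end{equation}

For the applications, put $\eta=-\ln(-U)$ when $U<0$. This is $\kappa$ times the usual retarded time $u$. With a dot for $\d/\d\eta$, define $\lambda=-\ddot p/\dot p$ and $\sigma=U^2S$. The chain rule for the Schwarzian gives
\begin{equation}
\dot\lambda=\tfrac12(1-\lambda^2)-\sigma\;.
\label{Riccati}
\end{equation}

\paragraph{Crossing the horizon.}
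Suppose that the surface reaches $U=0$ at $V=V_c$. Along the horizon $V=V_c\,\e^{\kappa\Delta}$, where $\Delta$ is the Painlev\'e--Gullstrand time since the crossing. By~(\ref{Kruskal}), the crossing speed with respect to that time is $\nu=\kappa^2\epsilon^2V_c^2/(2V_s'(0))$ to leading order. On the horizon, equation~(\ref{limit}) becomes
\begin{equation}
\varrho\simeq\frac{\kappa^4}{2\nu^3}\left(\frac{V_c}{V_s'(0)}\right)^3\Theta(0)\,\e^{-3\kappa\Delta}\;.
\label{cube}
\end{equation}
Thus, if $\Theta(0)\neq0$, then at every sufficiently large fixed $\Delta$ the product $\nu^3\varrho$ has a finite non-zero limit as $\nu\to0$.

As a first example, lower a shell at constant $\d r/\d\tau$. In terms of a parameter $b$ that decreases through $1$ at the crossing,
\begin{equation}
U=(1-b)\,\e^{b-1}\;,\qquad V_s=(1+b)\,\e^{1-b}\;,\qquad UV_s=1-b^2=2\tau\;.
\end{equation}
Here $p'\propto\e^{1-b}$ and $\d/\d U=-b^{-1}\e^{1-b}\,\d/\d b$. Differentiation confirms that
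\begin{equation}
S=\e^{2(1-b)}\,\frac{b+2}{2b^3}\;,\qquad
S'=\e^{3(1-b)}\,\frac{b^2+3b+3}{b^5}\;,\qquad
\int_{-\infty}^US^2=\e^{3(1-b)}\,\frac{b+3}{12b^4}\;.
\end{equation}
To make this motion start from rest, switch $\lambda$ on with a fixed smooth cutoff over a unit interval of $\eta$. By~(\ref{Riccati}), $\sigma$ stays bounded during the start-up. Afterwards $\Theta$ and $V_s$ are changed only by additive constants, which tend to zero as the start-up is moved into the past. In that limit $\Theta(0)=-1/(18\pi^2)$, $V_c=2$ and $V_s'(0)=1$, so that
\begin{equation}
\varrho\simeq-\frac{2\kappa^4}{9\pi^2\nu^3}\,\e^{-3\kappa\Delta}\;,\qquad\hbox{whereas}\qquad
\varrho_{1+1}=-\frac{\kappa^4}{4\pi^2\nu^2}\,\e^{-2\kappa\Delta}\;.
\end{equation}

As a second example, release the shell before it reaches the horizon, so that $V_s$ is linear near $U=0$. By~(\ref{shell}), $p$ is linear there too. Then $S=0$, and~(\ref{Polyakov}) vanishes. The memory term does not:
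\begin{equation}
\Theta(0)=\frac1{120\pi^2}\int_{-\infty}^0S^2\,\d U\;\geq\;\frac1{1440\pi^2|U_0|^3}\;.
\label{release}
\end{equation}
The energy density is again of order $\nu^{-3}$, and this time it is positive.

\paragraph{Approaching the horizon exponentially.}
For $U<0$, equation~(\ref{limit}) can be written as $x^3\varrho\simeq{\cal E}(U)$, where
\begin{equation}
{\cal E}(U)=\tfrac12\,\kappa\,|U|^3\,\Theta(U)\;.
\end{equation}
The quasi-black holes of~\cite{source,fate} have $p=\hbox{const}-A_1\e^{-\kappa_{\rm eff}u}$ at late times. Then $\lambda=\kappa_{\rm eff}/\kappa$ and $S=(1-\lambda^2)/(2U^2)$, so that
\begin{equation}
\lim_{U\to0^-}{\cal E}(U)=\frac{(\kappa_{\rm eff}^2-\kappa^2)(\kappa_{\rm eff}^2+11\kappa^2)}{2880\,\pi^2\,\kappa^3}\;.
\label{exponential}
\end{equation}
This case provides an independent check. In the Rindler thermal state at $\lambda$ times the Unruh temperature, the energy density at proper distance $\rho$ is known to be $(\lambda^2-1)(\lambda^2+11)/(480\pi^2\rho^4)$, and the radial pressure is one third of that~\cite{cone}. Its $UU$ component is therefore $(\lambda^2-1)(\lambda^2+11)/(1440\pi^2|U|^3V)$. Equation~(\ref{main}) reproduces this for every $\lambda$, which tests both of its coefficients.

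\paragraph{Avoiding the horizon in any other way.}
Could a different approach law do much better? Suppose that the surface never crosses the horizon but stays near it: as $U\to0^-$, we have $V_s\to\infty$ with $|U|V_s$ bounded. Suppose also that the frequency shift $\d p/\d\tau$ across the star stays between two positive constants. Every shell has this last property. No monotonicity or asymptotic form is assumed for the radius. We claim that
\begin{equation}
\boxed{\;\limsup_{U\to0^-}\,|{\cal E}(U)|\;\geq\;\frac{3\kappa}{1024\,\pi^2}\;,}
\label{sharp}
\end{equation}
and that the constant is the best possible.

Define $I=|U|^3\int_{-\infty}^US^2\geq0$ and $\theta=120\pi^2|U|^3\Theta$. Equation~(\ref{main}) becomes
\begin{equation}
\dot\sigma=I-2\sigma-\theta\;,\qquad\dot I=\sigma^2-3I\;.
\label{system}
\end{equation}
If~(\ref{sharp}) fails, then $|\theta|\leq\theta_*$ at late times for some $\theta_*<45/64$. We derive a contradiction in three steps.

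First, $\sigma$ is bounded. From $\dot\sigma\geq-2\sigma-\theta_*$ we get $\liminf\sigma\geq-\theta_*/2$. A solution that enters the box $\{|\sigma|\leq2,\ I\leq3\}$ cannot leave it, because~(\ref{system}) points strictly inwards on the sides $\sigma=\pm2$ and $I=3$. Suppose that the solution never enters the box. Then at late times $\sigma\leq1$ implies $I>3$, and hence $\dot\sigma>1-\theta_*>0$. So eventually $\sigma\geq1$. Equation~(\ref{Riccati}) then gives $\dot\lambda\leq-\frac12(1+\lambda^2)$, and $\lambda$ blows up at finite $\eta$. That is impossible, since $p$ is smooth and $p'>0$. Thus $\sigma_*=\limsup|\sigma|\leq2$.

Second, $\sigma_*<3/8$. The second equation in~(\ref{system}) gives $\limsup I\leq\sigma_*^2/3$, and the first then gives
\begin{equation}
2\sigma_*-\tfrac13\sigma_*^2\leq\theta_*<\tfrac{45}{64}\;.
\end{equation}
The left side is increasing on $[0,2]$, and it equals $45/64$ at $\sigma_*=3/8$.

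Third, choose $\lambda_0>1/2$ with $\lambda_0^2<1-2\sigma_*$. By~(\ref{Riccati}), at late times $\dot\lambda$ exceeds a positive constant whenever $|\lambda|\leq\lambda_0$. So either $\lambda>\lambda_0$ at all late times, or $\lambda<-\lambda_0$ at all late times. Along the surface $\d\tau^2=\d U\,\d V_s$, so $\dot V_s$ lies between two constant multiples of $\e^\eta\dot p^2$. In the first case $\dot V_s\leq c\,\e^{(1-2\lambda_0)\eta}$, and $V_s$ stays bounded. In the second case $\dot V_s\geq c\,\e^{(1+2\lambda_0)\eta}$, and $|U|V_s\to\infty$. Both contradict the hypotheses, which proves~(\ref{sharp}).

For sharpness, take a shell with $p=\hbox{const}-A_1\sqrt{-U}$ at late times. By~(\ref{shell}), $V_s$ diverges logarithmically, so the hypotheses hold. Equation~(\ref{exponential}) with $\kappa_{\rm eff}=\kappa/2$ gives ${\cal E}\to-3\kappa/(1024\pi^2)$.

\section{Implications and discussion}

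The argument of~\cite{source,fate}, that slow collapse produces a large vacuum stress, survives the passage to $3+1$ dimensions. Three things change:
\begin{enumerate}
\item
The stress is larger by a factor of order $1/\nu$. This factor counts the partial waves that contribute, namely those with $\ell\lesssim\nu^{-1/2}$. The $s$-wave is a vanishing fraction of the total.
\item
The stress on a ray depends on the whole earlier motion of the star. Waves with angular momentum lag behind the radial ray on which they set out, and fall back towards the horizon.
\item
Free fall at the moment of crossing does not make the stress on the horizon small, as~(\ref{release}) shows. In that case the sign is the one that focuses light rays.
\end{enumerate}

We can estimate, though not prove, when back-reaction starts to matter. By the Raychaudhuri equation, ingoing light rays that cross a zone of width $x\sim\nu M$ have their convergence changed by a fraction of order $Mx|\varrho|$. With~(\ref{cube}) this reaches unity at $\nu\sim\ell_{\rm P}/M$, where $\ell_{\rm P}$ is the Planck length. The $1+1$ dimensional formula would give $\nu\sim(\ell_{\rm P}/M)^2$. For a solar mass these thresholds are about $10^{-38}$ and $10^{-76}$, so the collapse must still be extremely slow.

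Some cautions are in order. As in~\cite{source}, the geometry is prescribed, and we have not asked what matter could produce it. Our stars start from rest close to the horizon; their earlier descent from large radii is not treated. The limits in~(\ref{limit}) are taken in a definite order, and we have given no rate of convergence. Close to the surface the scaling~(\ref{first}) still holds, but we have no closed form for its coefficient. The bound~(\ref{sharp}) needs some restriction on the interior, since a general history can combine any trajectory with any $p$ (compare~\cite{BBCG}). Finally, minimal coupling was used to obtain~(\ref{D0}).

To summarise, the ray-tracing function that controls the $1+1$ dimensional problem also determines the leading near-horizon stress in $3+1$ dimensions, through equation~(\ref{main}). A star that crosses slowly generates a stress of order $\nu^{-3}$, and a shell that lingers for ever cannot avoid one of order $x^{-3}$. Whether these stresses can halt a collapse is a question for the semiclassical Einstein equations, and answering it will require the higher partial waves.

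\begin{thebibliography}{99}

\bibitem{source}
M.~Visser, C.~Barcel\'o, S.~Liberati and S.~Sonego, \emph{Small, dark, and heavy: But is it a black hole?}, arXiv:0902.0346.

\bibitem{fate}
C.~Barcel\'o, S.~Liberati, S.~Sonego and M.~Visser, \emph{Fate of gravitational collapse in semiclassical gravity}, Phys.\ Rev.\ D {\bf 77} (2008) 044032, arXiv:0712.1130.

\bibitem{PP}
A.~Paranjape and T.~Padmanabhan, \emph{Radiation from collapsing shells, semiclassical backreaction and black hole formation}, arXiv:0906.1768.

\bibitem{BBCG}
C.~Barcel\'o, V.~Boyanov, R.~Carballo-Rubio and L.~J.~Garay, \emph{Semiclassical gravity effects near horizon formation}, arXiv:1904.06558.

\bibitem{recent}
J.~Arrechea, S.~Liberati and M.~Spadafora, arXiv:2608.03538;
V.~Boyanov, L.~J.~Garay, A.~Garc\'ia Mart\'in-Caro and G.~Garc\'ia-Moreno, arXiv:2610.29857.

\bibitem{Candelas}
P.~Candelas, \emph{Vacuum polarization in Schwarzschild spacetime}, Phys.\ Rev.\ D {\bf 21} (1980) 2185.

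\bibitem{cone}
V.~P.~Frolov and E.~M.~Serebriany, Phys.\ Rev.\ D {\bf 35} (1987) 3779;
J.~S.~Dowker, Class.\ Quantum Grav.\ {\bf 11} (1994) L55.

\bibitem{static}
J.~Arrechea, C.~Breen, A.~Ottewill, L.~Pisani and P.~Taylor, \emph{Vacuum polarization and renormalized stress-energy tensor of spherical thin shells}, arXiv:2607.07583.

\bibitem{OZ}
A.~Ori and N.~Zilberman, \emph{Computation of the semiclassical outflux emerging from a collapsing spherical null shell}, arXiv:2503.00622.

\bibitem{relax}
S.~Gholizadeh Siahmazgi, A.~Zengino\u{g}lu, P.~R.~Anderson and A.~Fabbri, arXiv:2611.15746;
M.~Wilson, arXiv:2604.26840.

\bibitem{DFU}
P.~C.~W.~Davies, S.~A.~Fulling and W.~G.~Unruh, Phys.\ Rev.\ D {\bf 13} (1976) 2720.

\bibitem{FSW}
S.~A.~Fulling, M.~Sweeny and R.~M.~Wald, Commun.\ Math.\ Phys.\ {\bf 63} (1978) 257.

\bibitem{Radzikowski}
M.~J.~Radzikowski, Commun.\ Math.\ Phys.\ {\bf 179} (1996) 529.

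\bibitem{SVW}
A.~Strohmaier, R.~Verch and M.~Wollenberg, J.\ Math.\ Phys.\ {\bf 43} (2002) 5514.

\bibitem{HW}
S.~Hollands and R.~M.~Wald, Commun.\ Math.\ Phys.\ {\bf 223} (2001) 289.

\bibitem{DH}
J.~J.~Duistermaat and L.~H\"ormander, Acta Math.\ {\bf 128} (1972) 183.

\bibitem{Vasy}
A.~Vasy, \emph{Microlocal analysis of asymptotically hyperbolic and Kerr--de Sitter spaces}, Invent.\ Math.\ {\bf 194} (2013) 381, section 2.

\bibitem{FNW}
S.~A.~Fulling, F.~J.~Narcowich and R.~M.~Wald, Ann.\ Phys.\ {\bf 136} (1981) 243.

\bibitem{Klainerman}
S.~Klainerman, Commun.\ Pure Appl.\ Math.\ {\bf 38} (1985) 321.

\end{thebibliography}

\end{document}
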